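\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\sL}{\mathscr L}
\newcommand{\eps}{\varepsilon}

\title{The domain of attraction of the critical disordered pinning measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wei and Yu obtained the critical disordered pinning measure as the limit of pinning models built on random walks with $2+\kappa$ moments. We determine all aperiodic renewal processes that have this weak coupling limit. The normalised point-to-point partition functions converge to it if and only if the inter-arrival law is attracted to the $1/2$-stable law and the variance of the disorder lies in an explicit window. No underlying walk and no local estimate on the renewal is assumed. The same limit also appears at non-vanishing disorder strength, for models in which disorder is marginally irrelevant. For tails of order $n^{-1/2}(\log n)^b$, the window yields this limit for every disorder if and only if $b\le1$, whereas disorder is relevant only for $b\le1/2$.
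\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In the disordered pinning model, a renewal process $\tau$ collects an independent random weight at each of its points. Suppose that its inter-arrival law decays like $n^{-1-\alpha}$, up to a slowly varying factor. Weak disorder is relevant for $\alpha>1/2$ and irrelevant for $\alpha<1/2$. For $\alpha=1/2$, Berger and Lacoin \cite{BL} proved that it is relevant exactly when the overlap $R_N=\sum_{n=1}^N\bP(n\in\tau)^2$ diverges. In that case, Caravenna, Sun and Zygouras \cite{CSZ17} found a transition at inverse temperature $\beta_N\sim R_N^{-1/2}$, with log-normal limits below it.

The transition point is harder to analyse. For the planar directed polymer it gives rise to the critical stochastic heat flow \cite{CSZ23}. That object was later characterised by Tsai \cite{Ts}, and obtained from many other planar models by Drillick, Hou and Parekh \cite{DHP}. For pinning, Wei and Yu \cite[Theorem 1.1]{WY} constructed the \emph{critical disordered pinning measure} (CDPM) $\sL^\vartheta$, $\vartheta\in\R$. Their theorem requires $\tau$ to be the zero set of a centred random walk with a finite $(2+\kappa)$-th moment, so that $\bP(\tau_1=n)\sim cn^{-3/2}$. The reason is that their moment bounds use the positions of several walks and a quantitative local limit theorem. They raise the extension to general renewal processes in \cite[Remark 1.4]{WY}.

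We prove this extension, under a condition that is also necessary.

\subsection{The model and its weak coupling limit}
Let $\tau=\{0=\tau_0,\tau_1,\dots\}$ be any aperiodic renewal process on the integers, with law $\bP$, and let $u(k)=\bP(k\in\tau)$. For real $n\ge1$ put
\[
U_n=\sum_{0\le k\le n}u(k),\qquad R_n=\sum_{1\le k\le n}u(k)^2,\qquad a_n=\frac{U_n}{2n},\qquad \ell_n=na_n^2 .
\]
For each $N$, the disorder is an i.i.d.\ sequence $\zeta_x=\zeta_x^{(N)}$, $x\in\mathbb Z$, with expectation $\E$. We assume throughout that
\begin{equation}\label{dis}
\zeta_0\ge-1,\qquad \E\zeta_0=0,\qquad \sigma_N^2:=\E\zeta_0^2>0,\qquad \sup_N\E|\zeta_0|^{p_0}<\infty\ \text{ for some }p_0>2 .
\end{equation}
The usual choice is $\zeta_x=e^{\beta_N\omega_x}/\E e^{\beta_N\omega_x}-1$ with $\omega$ i.i.d. If $\omega_0$ has an exponential moment and $\beta_N\to0$, as in \cite{WY}, then \eqref{dis} holds for large $N$ with any $p_0$.

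The point-to-point partition function is
\[
Z_{m,n}=\bE\Big[\prod_{x=m}^n\big(1+\zeta_x\ind_{\{x-m\in\tau\}}\big)\,\ind_{\{n-m\in\tau\}}\Big],\qquad m\le n .
\]
We study the random measure
\[
\cZ_N(ds,dt)=\frac{Z_{\lfloor Ns\rfloor,\lfloor Nt\rfloor}}{\sqrt{2\pi}\,a_N}\,ds\,dt
\qquad\text{on }\R^2_\le=\{s\le t\},
\]
in the vague topology. For the walks of \cite{WY} one has $\sqrt{2\pi}\,a_N\sim N^{-1/2}$, so the normalisations agree. The mean of $\sL^\vartheta$ is $\mathfrak m(ds,dt)=(2\pi(t-s))^{-1/2}ds\,dt$.

\begin{theorem}\label{T1}
Let $\tau$ be an aperiodic renewal process, let $\sigma_N\to0$, and let $\vartheta\in\R$. Then $\cZ_N$ converges in distribution to $\sL^\vartheta$ if and only if
\begin{align}
\bP(\tau_1>n)&=L(n)\,n^{-1/2}\quad\text{for some slowly varying function }L,\label{tail}\\
\sigma_N^{-2}&=R_N-(\vartheta+o(1))\,\ell_N .\label{win}
\end{align}
In that case all moments of $\cZ_N(\phi)$ of order less than $p_0$ converge, for every $\phi\in C_c(\R^2_\le)$.
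\end{theorem}

\begin{remark}
By Karamata's Tauberian theorem \cite[Sections 1.7 and 8.7]{BGT}, \eqref{tail} holds if and only if $U_n$ is regularly varying with index $1/2$, and then $\ell_n\sim(\pi L(n))^{-2}$. We will see that $\ell_N=o(R_N)$. So \eqref{win} means
\[
\sigma_N^2=\frac1{R_N}\Big(1+(\vartheta+o(1))\frac{\ell_N}{R_N}\Big),
\]
and it is compatible with $\sigma_N\to0$ exactly when $R_\infty=\infty$. In \cite{WY} one has $\ell_N/R_N\sim1/\log N$, which gives the window used there.
\end{remark}

\begin{remark}
Theorem \ref{T1} covers all marginally relevant models, with an arbitrary slowly varying factor. By the local limit theorem, it covers the zero set of every irreducible aperiodic centred walk with finite variance. It also covers renewals for which $u(n)\sim a_n$ is false, which can happen under \eqref{tail}; see \cite{CD}.
\end{remark}

\subsection{Beyond marginal relevance}
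When $R_\infty<\infty$, the window \eqref{win} is still meaningful, and it forces $\sigma_N^2\to1/R_\infty>0$. Write $\bar R_n=R_\infty-R_n$.

\begin{theorem}\label{T2}
Assume \eqref{tail} and $R_\infty<\infty$.
\begin{itemize}
\item[(a)] If $\ell_n=O(\bar R_n^2)$, then $\cZ_N$ converges in distribution to $\sL^\vartheta$ for every disorder satisfying \eqref{dis} and \eqref{win}.
\item[(b)] If $\sum_nu(n)^2\log n<\infty$, then there is a two-valued environment $\omega$ with the following property. For every $\vartheta$, one can choose $\beta_N$ so that \eqref{win} holds, and for any such choice $\cZ_N$ converges in probability to the deterministic measure $\mathfrak m$.
\end{itemize}
\end{theorem}

Suppose that $L(n)\sim c(\log n)^b$. By \eqref{Rinc} below, $R_\infty=\infty$ for $b\le1/2$, and $\bar R_n\asymp(\log n)^{1-2b}$ for $b>1/2$. Part (a) applies for $1/2<b\le1$, and part (b) for $b>1$. This gives an exact threshold.

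\begin{corollary}
Let $\bP(\tau_1>n)\sim cn^{-1/2}(\log n)^b$ with $b\in\R$. Then $\cZ_N$ converges in distribution to $\sL^\vartheta$ for every disorder satisfying \eqref{dis} and \eqref{win} if and only if $b\le1$.
\end{corollary}

\subsection{Contributions and discussion}
\begin{itemize}
\item The main new tool is a bound on moments of any real order $p>2$, proved by induction on scales for a square function. It replaces the expansions of integer moments over collisions of walks in \cite{CSZ23,WY}. This is why no spatial structure is needed. Recursions over scales are standard on hierarchical lattices, where Clark \cite{Cl} proved universality in the critical window.
\item The Lindeberg method was brought to this subject's critical window in \cite{CSZ23}. Our version, which exchanges whole time blocks, follows an idea of Tsai \cite{Ts}. He also suggested that one moment of order $p>2$ should suffice.
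\item The only input about $\tau$ is an $L^q$ renewal theorem, which holds under \eqref{tail} alone. Its proof is in the spirit of the Fourier method of Garsia and Lamperti \cite{GL}.
\item Theorem \ref{T2}(a) uses in addition a recursive inequality that resembles the toy model of Derrida and Retaux \cite{DR}.
\end{itemize}
Two questions remain open when $R_\infty<\infty$. For general $L$, the hypotheses of Theorem \ref{T2}(a) and (b) are not complementary. Also, in case (b) we do not know whether some $\beta_N$ outside the window \eqref{win} produces the CDPM.

\section{Proof Outlines, Notations and Tools}\label{S2}

\subsection{Proof outline and organisation}
The fluctuations of $\cZ_N$ are linear in an orthogonal array $X_{x,y}$, which we introduce in this section together with its second moments. In Section \ref{S3} we measure the $L^p$ size of this array on intervals of length $n$ by one number $B(n)$. When many intervals are merged, their separate contributions average towards the second moment, while their interactions are quadratic in $B(n)$. So smallness of $\ell_nB(n)$ propagates from a fixed scale to scale $\eps N$.

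In Section \ref{S4} we show that all models with this smallness have the same limit. Sections \ref{S5} and \ref{S6} prove Theorems \ref{T1} and \ref{T2}. The renewal theorem is proved in Appendix \ref{SA}.

We write $\|\cdot\|_p$ for the $L^p$ norm over the disorder, and always $r=p/2$. Unless stated otherwise, \eqref{tail} is in force.

\subsection{Renewal estimates}
\begin{proposition}\label{ren}
For every $q\in[1,\infty)$,
\[
\lim_{n\to\infty}\frac1n\sum_{1\le k\le n}\Big|\frac{k\,u(k)^2}{\ell_n}-1\Big|^q=0 .
\]
\end{proposition}

Since $\ell$ is slowly varying, it follows that
\begin{equation}\label{Rinc}
\sum_{k\le n}\big(ku(k)^2\big)^8\le Cn\ell_n^8\quad(n\ge1),
\qquad\qquad R_{An}-R_n\sim\ell_n\log A\quad(A>1).
\end{equation}
In particular $\ell_n=o(R_n)$. If $R_\infty<\infty$, then $\bar R$ is slowly varying, $\ell_n=o(\bar R_n)$, and $\sum_{i\ge0}\ell_{2^in}\le C\bar R_n$.

For $\lambda>0$, the function $(e^{-\lambda t}-\ind_{\{t\le1\}})/t$ is bounded and decays exponentially. Its integral over $(0,\infty)$ is $-\log\lambda-\gamma$, where $\gamma$ is Euler's constant. Proposition \ref{ren}, with Potter's bound for the tail of the sum, therefore gives
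\begin{equation}\label{Lap}
\sum_{k\ge1}u(k)^2e^{-\lambda k/n}=R_n-(\log\lambda+\gamma+o(1))\,\ell_n .
\end{equation}

\subsection{Polynomial chaos expansion}
Set $X_{x,x}=\zeta_x$, $X_{x,y}=0$ for $x>y$, and
\[
X_{x,y}=\sum_{j\ge1}\ \sum_{x=x_0<\dots<x_j=y}\zeta_{x_0}\prod_{i=1}^ju(x_i-x_{i-1})\zeta_{x_i}\qquad(x<y).
\]
The variable $X_{x,y}$ depends only on $\zeta_x,\dots,\zeta_y$. It is a martingale difference in $y$ and a reverse martingale difference in $x$. In particular these variables are orthogonal. Expanding the product in $Z_{m,n}$ gives
\begin{equation}\label{chaos}
Z_{m,n}=u(n-m)+\sum_{m\le x\le y\le n}u(x-m)X_{x,y}u(n-y).
\end{equation}
Cutting a chain where it crosses a point $c$ gives
\begin{equation}\label{cut}
X_{x,y}=\sum_{x'\le c<y'}X_{x,x'}\,u(y'-x')\,X_{y',y}\qquad(x\le c<y).
\end{equation}

For finitely supported functions on $\mathbb Z$, put
\[
X(F,G)=\sum_{x,y}F(x)X_{x,y}G(y),\qquad Q(F,G)=\sum_{x,y}F(x)X_{x,y}^2G(y).
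\]
An \emph{interval of length $n$} is a set $(c,c+n]$ with real $c$ and real $n\ge1$. A function on an interval is defined at its integer points and is extended by zero.

Let $I_1,I_2,\dots$ be consecutive intervals, and let $f,g$ be functions on their union. By \eqref{cut},
\begin{equation}\label{rec}
X(f,g)=\sum_jX(F_j,g\ind_{I_j}),\qquad
F_j(y)=f(y)+\sum_{i<j}X\big(F_i,u(y-\cdot)\ind_{I_i}\big)\quad(y\in I_j).
\end{equation}
Here $F_j$ is a function on $I_j$ that depends only on the disorder in $I_1,\dots,I_{j-1}$.

\subsection{Second moment computations}
Let $W(k)=\E X_{0,k}^2$ and $w(n)=\sum_{k<n}W(k)$. Then
\begin{equation}\label{W}
W=\sum_{j\ge0}\sigma_N^{2j+2}\,(u^2\ind_{\{\cdot\ge1\}})^{*j},
\qquad w(n)\le\frac1{\sigma_N^{-2}-R_n}\quad\text{if }R_n<\sigma_N^{-2}.
\end{equation}
Define the signed measure $\cX_N$ and the measure $\pi_N$ by
\[
\cX_N=a_N\sum_{x\le y}X_{x,y}\,\delta_{(x/N,y/N)},\qquad
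\pi_N=a_N^2\sum_{x\le y}W(y-x)\,\delta_{(x/N,y/N)} ,
\]
so that $\E\,\cX_N(\Phi)^2=\pi_N(\Phi^2)$. Let $G_\vartheta(t)=\int_0^\infty e^{(\vartheta-\gamma)s}t^{s-1}\Gamma(s)^{-1}ds$. On $(0,1]$ this is the weighted Green function of the Dickman subordinator \cite{CSZ19}.

\begin{lemma}\label{L2}
Assume \eqref{win}.
\begin{itemize}
\item[(i)] $\pi_N\to G_\vartheta(t-s)\,ds\,dt$ vaguely on $\R^2_\le$, and $\ell_Nw(TN)$ is bounded for each $T$.
\item[(ii)] For each $\delta>0$ there are $n_0$ and $\eps_0>0$ such that, for large $N$, we have $\ell_nw(n)\le\delta$ for all $n\in[n_0,\eps_0N]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{W}, \eqref{Lap} and \eqref{win}, for $\lambda>e^{\vartheta-\gamma}$,
\[
\ell_N\sum_kW(k)e^{-\lambda k/N}=\frac{\ell_N}{\sigma_N^{-2}-\sum_{k\ge1}u(k)^2e^{-\lambda k/N}}
\longrightarrow\frac1{\log\lambda+\gamma-\vartheta}=\int_0^\infty e^{-\lambda t}G_\vartheta(t)\,dt .
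\]
By the continuity theorem for Laplace transforms, $\ell_N\sum_kW(k)\delta_{k/N}\to G_\vartheta(t)\,dt$ vaguely on $[0,\infty)$. Both claims follow, since $a_N^2=\ell_N/N$.

(ii) Take $A$ with $\log A>\max(\vartheta,2/\delta)$. By \eqref{Rinc}, $\sigma_N^{-2}\ge R_{N/A}$ for large $N$. For large $n\le N/A^2$ we get $\sigma_N^{-2}-R_n\ge R_{An}-R_n\ge\ell_n/\delta$.
\end{proof}

We can now reduce $\cZ_N$ to $\cX_N$. By the regular variation of $U$,
\[
\frac1{Na_N}\sum_{k\ge0}u(k)\delta_{k/N}\longrightarrow t^{-1/2}dt\qquad\text{vaguely on }[0,\infty).
\]
Hence $\E\cZ_N\to\mathfrak m$. Let $\phi\in C_c(\R^2_\le)$. Since $Z_{m,n}\ge0$ and $\phi$ is uniformly continuous, $\cZ_N(\phi)$ differs by $o(1)$ in $L^1$ from
\[
\cZ'_N(\phi)=\frac1{\sqrt{2\pi}\,a_NN^2}\sum_{m\le n}\phi\Big(\frac mN,\frac nN\Big)Z_{m,n}.
\]
By \eqref{chaos}, $\cZ_N'(\phi)-\E\cZ'_N(\phi)=\cX_N(\Phi_N)$. Here the lattice functions $\Phi_N$ vanish outside a fixed compact set and converge uniformly to
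\[
\Phi(s,t)=\frac1{\sqrt{2\pi}}\int_0^\infty\!\!\int_0^\infty\frac{\phi(s-s',t+t')}{\sqrt{s't'}}\,ds'dt',\qquad \Phi\in C_c(\R^2_\le).
\]
So, whenever $\pi_N$ is locally bounded,
\begin{equation}\label{red}
\cZ_N(\phi)=\mathfrak m(\phi)+\cX_N(\Phi)+o(1)\qquad\text{in }L^1 .
\end{equation}

\subsection{Square functions}
We use two classical inequalities. The first is due to Burkholder \cite{Bu}. For martingale differences $d_i$ in a Hilbert space and $p\ge2$, the $L^p$ norms of $|\sum d_i|$ and $(\sum|d_i|^2)^{1/2}$ differ by a factor of at most $p-1$. In particular
\begin{equation}\label{Bur}
\Big\|\sum d_i\Big\|_p^2\le(p-1)^2\sum\|d_i\|_p^2 .
\end{equation}
The second is due to Rosenthal \cite[Lemma 1]{Ro}. For independent $\xi_i\ge0$ and $r\ge1$,
\begin{equation}\label{Ros}
\Big\|\sum\xi_i\Big\|_r\le2^r\Big(\sum\E\xi_i+\Big(\sum\E\xi_i^r\Big)^{1/r}\Big).
\end{equation}

\begin{lemma}\label{sq}
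Let $p\ge2$, let $c_p=(p-1)^4$, and let $I$ be an interval.
\begin{itemize}
\item[(i)] For deterministic $F,G$, the numbers $\|X(F,G)\|_p^2$ and $\|Q(F^2,G^2)\|_r$ differ by a factor of at most $c_p$. If $F,G$ are random functions on $I$, and $F$, $G$, $(\zeta_x)_{x\in I}$ are independent, then
\[
\|X(F,G)\|_p^2\le c_p\big\|Q\big(\|F(\cdot)\|_p^2,\|G(\cdot)\|_p^2\big)\big\|_r .
\]
\item[(ii)] Let $F\ge0$ be a function on $I$, and let $G\ge0$ be supported in the half-line $I^+$ to the right of $I$. Then $\|Q(F,G)\|_r\le c_p\|Q(F,G^*)\|_r$, where
\[
G^*(x)=\big\|Q\big(u(\cdot-x)^2\ind_{I^+},G\big)\big\|_r,\qquad x\in I .
\]
\item[(iii)] $\|X_{0,k}\|_p^2\le\widehat W(k)$, where $\widehat W$ is given by \eqref{W} with $\hat\sigma=(p-1)\|\zeta_0\|_p$ in place of $\sigma_N$.
\end{itemize}
The statements hold for any centred i.i.d.\ sequence $\zeta$ in $L^p$ and any deterministic kernel $u$.
\end{lemma}

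\begin{proof}
(i) Apply Burkholder's inequality in $y$. The resulting square function is the $\ell^2$ norm of $\sum_x(F(x)X_{x,y}G(y))_y$. This is a sum of reverse martingale differences in $x$, so a second application gives the first claim. For random $F,G$, apply the first claim conditionally on them. Then condition on $(\zeta_x)_{x\in I}$ and use Minkowski's inequality in $L^r$.

(ii) Consider the vectors $A_{x'}=(\sqrt{F(x)}X_{x,x'})_x$ and $A'_{y'}=(\sqrt{G(y)}X_{y',y})_y$. By \eqref{cut},
\[
Q(F,G)=\Big|\sum_{x'\in I}\sum_{y'\in I^+}u(y'-x')\,A_{x'}\otimes A'_{y'}\Big|^2 .
\]
Apply Burkholder's inequality forwards in $x'$, given the disorder in $I^+$. Then apply it backwards in $y'$, given the disorder in $I$. This yields
\[
\|Q(F,G)\|_r\le c_p\Big\|\sum_{x',y'}|A_{x'}|^2u(y'-x')^2|A'_{y'}|^2\Big\|_r .
\]
Minkowski's inequality, given the disorder in $I$, finishes the proof.

(iii) Apply \eqref{Bur} to $X_{0,k}=\zeta_k\sum_{j<k}X_{0,j}u(k-j)$ and use induction on $k$.
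\end{proof}

\section{Moment estimates}\label{S3}
In this section $2<p\le p_0$. Up to and including Proposition \ref{RG}, constants depend only on $\tau$ and $p_0$.

\subsection{Weighted norms}
For $I=(c,c+n]$ and $x\in I$, let $d_-(x)=x-c+1$ and $d_+(x)=c+n-x+1$. For a function $F$ on $I$ put
\[
|F|_{I,\pm}=\Big(\frac1n\sum_{x\in I}\Big(\frac{d_\pm(x)}n\Big)^4F(x)^8\Big)^{1/8}\le2\sup_I|F| .
\]
The weights allow the singularity that the kernel $u^2$ creates at the common endpoint of two adjacent intervals.

Let $B(n)=B_r(n)$ be the least constant such that
\[
\|Q(F,G)\|_r\le nB(n)\,|F|_{I,-}|G|_{I,+}
\]
for all intervals $I$ of length $n$ and all $F,G\ge0$ on $I$. It is finite and nondecreasing in $r$. For random $F,G$ as in Lemma \ref{sq}(i) we obtain
\begin{equation}\label{key}
\|X(F,G)\|_p^2\le c_p\,nB(n)\,[F]_{I,-}^2[G]_{I,+}^2,
\qquad\text{where }[F]_{I,\pm}=\big|\,\|F(\cdot)\|_p^2\,\big|_{I,\pm}^{1/2}.
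\end{equation}
The expressions $[\,\cdot\,]_{I,\pm}$ are norms.

Let $I'$, of length $n'$, lie to the right of $I$. For a kernel $v$ on $I\times I'$ put
\[
\kappa(I,I';v)=n\Big(\frac1{nn'}\sum_{x\in I,\,y\in I'}\Big(\frac{d_+(x)d_-(y)}{nn'}\Big)^4v(x,y)^{16}\Big)^{1/8}.
\]
This is $n$ times the result of applying $|\cdot|_{I,+}$ and $|\cdot|_{I',-}$ to $v^2$, in either order. We omit $v$ when $v(x,y)=u(y-x)$.

Finally, for a sequence $v\ge0$ put
\[
\langle v\rangle_n=\sum_{0\le k<n}v(k)+\Big(\frac1n\sum_{n/2<k<n}(kv(k))^8\Big)^{1/8}.
\]
The sequence $k\,v^{*j}(k)$ is $j$ times the convolution of $kv(k)$ with $v^{*(j-1)}$. Young's inequality thus gives
\begin{equation}\label{conv}
\langle v^{*j}\rangle_n\le A^j+jA'A^{j-1}\quad\text{if }\ \sum_{k<n}v(k)\le A\ \text{ and }\ \Big(\frac1n\sum_{k<n}(kv(k))^8\Big)^{1/8}\le A' .
\end{equation}

\begin{lemma}\label{You}
Let $I$ have length $n$, let $F,G\ge0$ be functions on $I$, and let $1\le\chi\le21/20$. Then
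\[
\sum_{x\le y}F(x)^\chi v(y-x)G(y)^\chi\le Cn\langle v\rangle_n\big(|F|_{I,-}|G|_{I,+}\big)^\chi .
\]
\end{lemma}

\begin{proof}
Assume $|F|_{I,-}=|G|_{I,+}=1$, and take Lebesgue norms with respect to $1/n$ times counting measure. By H\"older's inequality, $F$ and $G$ are bounded in $L^s$ for each $s<8/5$. So $F^\chi$ and $G^\chi$ are bounded in $L^{3/2}$. Moreover $F^\chi$ is bounded in $L^3$ outside the left quarter of $I$, and $G^\chi$ is bounded in $L^3$ outside the right quarter.

If $y-x\le n/2$, then $x$ is outside the left quarter or $y$ is outside the right quarter. For these terms, use H\"older's inequality for each value of $y-x$. For the other terms, use $v(k)\le(2/n)kv(k)$ and Young's inequality with three exponents equal to $3/2$.
\end{proof}

Here is a first bound on $B$. Suppose that $\hat\sigma^{-2}>R_n$ and put $\hat w=(\hat\sigma^{-2}-R_n)^{-1}$. Minkowski's inequality, Lemmas \ref{sq}(iii) and \ref{You}, \eqref{conv} and \eqref{Rinc} give
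\begin{equation}\label{crude}
B(n)\le C\langle\widehat W\rangle_n\le C\big(\hat w+\ell_n\hat w^2\big).
\end{equation}

\subsection{Induction on scales}
\begin{proposition}\label{RG}
There is $C_0\ge1$ with the following property. Let $n\ge1$, let $h\ge1$ be an integer, and put $S=\sum_{i=0}^h\ell_{2^in}$. If $C_0SB(n)\le1$, then
\[
B(2^hn)\le C_0\Big(w(n)+2^{-h(r-1)/(4r)}B(n)+SB(n)^2\Big).
\]
\end{proposition}

\begin{proof}
Put $M=2^h$ and $B=B(n)$. Split an interval $J$ of length $Mn$ into consecutive intervals $I_1,\dots,I_M$ of length $n$. Let $|F|_{J,-}=|G|_{J,+}=1$, and put $f_i=|F|_{I_i,-}$ and $g_i=|G|_{I_i,+}$. For $0\le z\le n$ we have $(i+1)(z+1)\le4((i-1)n+z+1)$. This inequality and its mirror image give
\begin{equation}\label{coarse}
|f|_{(0,M],-}\le2,\qquad |g|_{(0,M],+}\le2 .
\end{equation}
We decompose $Q(F,G)=\sum_{i\le j}Q(F\ind_{I_i},G\ind_{I_j})$.

\smallskip\noindent\textbf{Step 1: the terms $i=j$.}
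These terms are independent. Lemma \ref{You} on $J$, with $v=W\ind_{[0,n)}$, bounds the sum of their means by $CMn\,w(n)$. The $i$-th term has $L^r$ norm at most $nBf_ig_i$.

By \eqref{coarse} and Lemma \ref{You} with $v=\ind_{\{0\}}$, we have $\sum_if_ig_i\le CM$. Also by \eqref{coarse},
\[
f_ig_i\le\frac{4M^{5/4}}{\sqrt{(i+1)(M-i+1)}}\le4M^{3/4}.
\]
Hence $(\sum_i(f_ig_i)^r)^{1/r}\le CM^{1-(r-1)/(4r)}$. By \eqref{Ros}, the sum of the terms $i=j$ has $L^r$ norm at most $CMn\,(w(n)+M^{-(r-1)/(4r)}B)$.

\smallskip\noindent\textbf{Step 2: the kernel between two intervals.}
Let $\kappa_j=\sup_I\kappa(I,I+jn)$ for $j\ge1$, where $I$ ranges over intervals of length $n$, and let $\kappa_0=0$. Take $x\in I$, $y\in I+jn$ and $k=y-x$. With $z=\max(d_+(x),d_-(y))-1\le n$ we have $k\ge(j-1)n+z\ge jz$, and also $k\ge j/2$. So $j\sqrt{d_+(x)d_-(y)}\le3k$, and therefore
\[
(j\kappa_j)^8\le\frac Cn\sum_{(j-1)n<k<(j+1)n}\big(ku(k)^2\big)^8 .
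\]
By \eqref{Rinc}, $A^{-1}\sum_{j\le A}(j\kappa_j)^8\le C\ell_{An}^8$ for all $A\ge1$. H\"older's inequality then gives $\sum_{A/2<j\le A}\kappa_j\le C\ell_{An}$. Thus
\begin{equation}\label{kap}
\sum_{j\le M}\kappa_j\le CS,\qquad \Big(\frac1M\sum_{j\le M}(j\kappa_j)^8\Big)^{1/8}\le CS .
\end{equation}

\smallskip\noindent\textbf{Step 3: the terms $i<j$.}
Let $b_m$ be the least constant such that $\|Q(F',G')\|_r\le nb_m|F'|_{I,-}|G'|_{I+mn,+}$ for all $I$ of length $n$, all $F'\ge0$ on $I$ and all $G'\ge0$ on $I+mn$. Thus $b_0=B$. For $m\ge1$, the function in Lemma \ref{sq}(ii) satisfies
\[
(G')^*(x)\le\sum_{j=1}^mnb_{m-j}\,|u(\cdot-x)^2|_{I+jn,-}\,|G'|_{I+mn,+}.
\]
That lemma therefore gives $b_m\le c_pB\sum_{j=1}^m\kappa_jb_{m-j}$. Iterating, $b\le B\sum_{j\ge0}(c_pB\kappa)^{*j}$.

If $SB$ is small enough, then \eqref{conv} and \eqref{kap} yield
\[
\langle b\ind_{\{\cdot\ge1\}}\rangle_M\le B\sum_{j\ge1}(j+1)(CSB)^j\le CSB^2 .
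\]
By Lemma \ref{You} on $(0,M]$ and \eqref{coarse}, the sum of the terms $i<j$ has $L^r$ norm at most $n\sum_{i<j}f_ib_{j-i}g_j\le CMnSB^2$. Adding the bound of Step 1 completes the proof.
\end{proof}

Consider a sequence of models, indexed by $N$ in an infinite set of integers. We call it \emph{admissible with exponent $p\in(2,p_0)$} if \eqref{tail} and \eqref{win} hold and
\begin{equation}\label{seed}
\lim_{m\to\infty}\ \limsup_{N\to\infty}\ \sup_{m\le n\le2m}\ell_nB(n)=0 .
\end{equation}
This condition only involves scales that stay fixed as $N\to\infty$. It remains true when $p$ is decreased.

\begin{corollary}\label{small}
For an admissible sequence and $\delta>0$, there are $n_0$ and $\eps_0\in(0,1)$ such that, for large $N$, we have $\ell_nB(n)\le\delta$ for all $n\in[n_0,\eps_0N]$.
\end{corollary}

\begin{proof}
Fix $h$ with $C_02^{-h(r-1)/(4r)}\le1/8$. We may assume that $16C_0(h+1)\delta\le1$. By slow variation, Lemma \ref{L2}(ii) and \eqref{seed}, we can choose $n_0$ and $\eps_0$ so that, for large $N$:
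\begin{itemize}
\item $\ell_{2^in}\le2\ell_n$ for $0\le i\le h$ and $n\ge n_0$;
\item $\ell_nw(n)\le\delta/(4C_0)$ for $n\in[n_0,\eps_0N]$;
\item $\ell_nB(n)\le\delta$ for $n\in[n_0,2^hn_0]$.
\end{itemize}
If $n\in[n_0,\eps_0N]$ and $\ell_nB(n)\le\delta$, then $C_0SB(n)\le1/8$. Proposition \ref{RG} gives
$\ell_{2^hn}B(2^hn)\le2(\delta/4+\delta/8+\delta/8)=\delta$. The claim follows by induction.
\end{proof}

\subsection{Macroscopic intervals}
For $\rho\in(0,1)$ let $k_\rho(t)=\max(t,\rho)^{-1/2}$.

\begin{lemma}\label{macro}
For an admissible sequence and $T,\eta>0$, there is $C$ such that the following holds for each $\rho\in(0,1)$ and all large $N$. If $t\in\R$, and $f,g$ vanish outside $[(t-T)N,tN]$ and satisfy $|f|\le1$ and $|g(y)|\le k_\rho(t-y/N)$, then
\[
\|a_NX(f,g)\|_p\le C\rho^{-\eta}.
\]
\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$, to be chosen at the end, and take $\eps_0$ from Corollary \ref{small}. Split $((t-T-1)N,tN]$ into $M_0=\lceil(T+1)/\eps_0\rceil$ equal intervals. Then halve the rightmost interval $\lceil\log_2(1/\rho)\rceil$ times in succession. Call the resulting intervals $I_1,I_2,\dots$, from left to right, and their lengths $n_1\ge n_2\ge\cdots$.

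We have $n_{i+1}\ge n_i/2$, and $g^2\le N/n_i$ on $I_i$. The distance from the left end of $I_i$ to $tN$ is at most $\theta_in_i$, where $\theta_i=M_0$ for $i<M_0$ and $\theta_i=2$ otherwise. For fixed $\rho$, all $n_i$ are of order $N$. So $\ell_{n_i}\sim\ell_N$, and $\ell_{n_i}B(n_i)\le\delta$ for large $N$.

For $x\in I_i$ and $y\in I_j$ with $i<j$,
\[
n_i\sqrt{\frac{d_+(x)d_-(y)}{n_in_j}}\le4(y-x).
\]
For $j=i+1$ this holds because $d_+(x),d_-(y)\le2(y-x)$. For $j>i+1$, the left side is at most $2n_i$, while $y-x\ge n_i/2$. With \eqref{Rinc} we deduce that $\kappa(I_i,I_j)\le C\theta_i^{1/8}\ell_{n_i}$ for large $N$.

Let $F_j$ be as in \eqref{rec}, and put $m_j=[F_j]_{I_j,-}$. By \eqref{key},
\[
m_j\le2+\sum_{i<j}\big(c_pB(n_i)\kappa(I_i,I_j)\big)^{1/2}m_i\le2+C\sqrt\delta\sum_{i<j}\theta_i^{1/16}m_i ,
\]
where $C$ does not depend on $\delta$. The discrete Gronwall inequality gives $m_j\le C_{\delta,T}(1+C\sqrt\delta)^{\log_2(1/\rho)}$. Again by \eqref{key},
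\[
\|a_NX(F_j,g\ind_{I_j})\|_p^2\le C\,\frac{\ell_N}N\,n_jB(n_j)\,m_j^2\,\frac N{n_j}\le Cm_j^2 .
\]
There are at most $M_0+1+\log_2(1/\rho)$ intervals. Summing over them and choosing $\delta$ small in terms of $\eta$ proves the lemma.
\end{proof}

The mirror image of Lemma \ref{macro} also holds, because $(X_{x,y})$ and $(X_{-y,-x})$ have the same law.

Since $Z_{m,n}\ge0$, both $|\cZ_N(\phi)|$ and $|\cZ_N'(\phi)|$ are at most $C(a_NN^2)^{-1}\sum_{-TN\le m\le n\le TN}Z_{m,n}$ for some $T$. By \eqref{chaos}, this equals $O(1)+a_NX(f,g)$, where $f,g$ are uniformly bounded and supported in $[-TN,TN]$. So for admissible sequences
\begin{equation}\label{Lp}
\limsup_{N\to\infty}\big(\|\cZ_N(\phi)\|_p+\|\cZ'_N(\phi)\|_p\big)<\infty .
\end{equation}

\section{An invariance principle}\label{S4}

\begin{proposition}\label{inv}
For every admissible sequence, $\cZ_N$ converges in distribution. The law of the limit depends only on $\vartheta$.
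\end{proposition}

\begin{proof}
Take two independent admissible sequences with the same $\vartheta$ and a common exponent $p\in(2,3]$. Their renewal processes may differ. Write $\cX=\cX_N$ and $\widetilde\cX=\widetilde\cX_{N'}$ for their signed measures. We claim that for $\Phi\in C_c(\R^2_\le)$ and $\psi\in C_b^3(\R)$,
\begin{equation}\label{goal}
\lim_{N,N'\to\infty}\big|\E\psi(\cX(\Phi))-\E\psi(\widetilde\cX(\Phi))\big|=0 .
\end{equation}
This suffices. Indeed $\cZ_N$ is tight because its mean converges. By \eqref{red} and \eqref{goal}, any two subsequential limits, of the same or of different admissible sequences, give the same law to the integral of each $\phi$. So they are equal in law.

After an integer translation, $\Phi$ is supported in $(0,T)^2$ for some $T$, and we restrict all measures to $(0,T]^2$. By Lemma \ref{L2}(i) and the Stone--Weierstrass theorem, we may then assume that $\Phi=\sum_lf_l\otimes g_l$ is a finite sum with $f_l,g_l\in C([0,T])$. Let $\cX^I$ be the restriction of $\cX$ to $I^2$.

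Let $m$ be a large integer, and put $\eps=T/m$, $t_i=i\eps$ and $\rho=\eps^3$. Fix $0<\eta<(p-2)/(12p)$. Below, $N,N'\to\infty$ with $m$ fixed, and constants do not depend on $m$.

\smallskip\noindent\textbf{Step 1: hybrid models.}
Let $\mu,\nu$ be signed measures on $I^2$ and $I'^2$, with $I$ to the left of $I'$. Define
\[
(\mu\star\nu)(\Psi)=\mu(\Psi)+\nu(\Psi)+\int\Psi(s,t)\,k_\rho(t'-s')\,\mu(ds,ds')\,\nu(dt',dt).
\]
This product is associative. Put $H_i=(\cX^{(0,t_i]}\star\widetilde\cX^{(t_i,T]})(\Phi)$, so that $H_m=\cX(\Phi)$ and $H_0=\widetilde\cX(\Phi)$.

Fix $i$, and write $I=(t_{i-1},t_i]$, $\alpha=\cX^{(0,t_{i-1}]}$ and $\beta=\widetilde\cX^{(t_i,T]}$. For $s\ge t_{i-1}$ and $t\le t_i$ put
\[
F_l(s)=f_l(s)+\alpha\big(f_l\otimes k_\rho(s-\cdot)\big),\qquad
G_l(t)=g_l(t)+\beta\big(k_\rho(\cdot-t)\otimes g_l\big).
\]
By Lemma \ref{macro} and its mirror image,
\begin{equation}\label{FG}
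\|F_l(s)\|_p\le C\rho^{-\eta},\qquad \|G_l(t)\|_p\le C\rho^{-\eta}.
\end{equation}
Let $V=(\alpha\star\beta)(\Phi)$ and $\Psi=\sum_lF_l\otimes G_l$. For every signed measure $\mu$ on $I^2$ we have $(\alpha\star\mu\star\beta)(\Phi)=V+\mu(\Psi)$.

\smallskip\noindent\textbf{Step 2: isolating one block.}
From the definitions,
\[
H_i-V-\cX^I(\Psi)=\sum_l\big(\cX^{(0,t_i]}-\alpha\star\cX^I\big)(f_l\otimes G_l).
\]
By \eqref{cut}, $\cX^{(0,t_i]}$ is given by the same formula as $\alpha\star\cX^I$, with $u(j)/a_N$ in place of $k_\rho(j/N)$. The functions $G_l$ are independent of $\cX$. At most $j$ pairs of integers at distance $j$ straddle $Nt_{i-1}$. So orthogonality and \eqref{FG} bound the squared $L^2$ norm of the last display by
\[
C\rho^{-2\eta}\big(\ell_Nw(TN)\big)^2\,\frac1N\sum_{1\le j\le TN}\frac jN\Big(\frac{u(j)}{a_N}-k_\rho\Big(\frac jN\Big)\Big)^2 .
\]
By Proposition \ref{ren}, the normalised sum tends to $\int_0^\rho t\,(t^{-1/2}-\rho^{-1/2})^2dt\le\rho$. The symmetric argument applies to $H_{i-1}$. With Lemma \ref{L2}(i) we get, for large $N,N'$,
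\begin{equation}\label{CK}
\|H_i-V-\cX^I(\Psi)\|_2+\|H_{i-1}-V-\widetilde\cX^I(\Psi)\|_2\le C\rho^{1/2-\eta}.
\end{equation}

\smallskip\noindent\textbf{Step 3: exchanging the block.}
The measure $\cX^I$ is centred and independent of $(V,\Psi)$. Since $p\le3$, Taylor's formula gives
\[
\E\psi\big(V+\cX^I(\Psi)\big)=\E\psi(V)+\frac12\int_{I^2}\Xi\,d\pi_N+O\big(\|\cX^I(\Psi)\|_p^p\big),
\]
where $\Xi(s,t)=\E[\psi''(V)\Psi(s,t)^2]$. The same formula holds for $\widetilde\cX^I$, with the same $\Xi$ and with $\widetilde\pi_{N'}$ in place of $\pi_N$.

For small $\eps$, Corollary \ref{small}, \eqref{key} and \eqref{FG} give
\[
\|\cX^I(\Psi)\|_p^2\le Ca_N^2\,\eps N\,B(\eps N)\,\rho^{-4\eta}\le C\eps\rho^{-4\eta},
\]
and likewise for $\widetilde\cX^I$.

The kernel $k_\rho$ is bounded and Lipschitz. By Lemma \ref{L2}(i), $F_l$ and $G_l$ are therefore bounded and equicontinuous as maps into $L^2$, uniformly in $N,N'$. The families $(F_l)$ and $(G_l)$ are independent, so the functions $\Xi$ are also uniformly bounded and equicontinuous. On $I^2$, the measures $\pi_N$ and $\widetilde\pi_{N'}$ converge weakly to the same limit. Hence $\int_{I^2}\Xi\,d(\pi_N-\widetilde\pi_{N'})\to0$.

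Combine these estimates with \eqref{CK} and sum over $i$. The upper limit of the difference in \eqref{goal} is at most
\[
C\eps^{-1}\big(\rho^{1/2-\eta}+\eps^{p/2}\rho^{-2p\eta}\big)=C\big(\eps^{1/2-3\eta}+\eps^{p/2-1-6p\eta}\big).
\]
Both exponents are positive, so letting $m\to\infty$ proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

\subsection{Sufficiency}
Assume \eqref{tail} and \eqref{win}, and let $p\in(2,p_0)$. Since $\sigma_N\to0$, H\"older's inequality and \eqref{dis} give $\|\zeta_0\|_p\to0$. By \eqref{crude}, $B(n)\to0$ uniformly for bounded $n$. So the sequence is admissible with exponent $p$.

Proposition \ref{inv} gives convergence in distribution, and \eqref{Lp} gives convergence of moments. The models of \cite{WY} are among those just treated, so the common limit of all admissible sequences is $\sL^\vartheta$. By \eqref{Lp} and Lemma \ref{L2}(i),
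\begin{equation}\label{var}
\E\sL^\vartheta(\phi)=\mathfrak m(\phi),\qquad
\operatorname{Var}\sL^\vartheta(\phi)=\iint_{s<t}\Phi(s,t)^2G_\vartheta(t-s)\,ds\,dt .
\end{equation}
For nonzero $\phi\ge0$, this variance is positive and strictly increasing in $\vartheta$, and it tends to $0$ as $\vartheta\to-\infty$.

\subsection{Necessity}
Now assume only that $\sigma_N\to0$ and that $\cZ_N$ converges in distribution to $\sL^\vartheta$. By Fatou's lemma, $\liminf\E\cZ_N(O)\ge\mathfrak m(O)$ for bounded open sets $O$. Taking $O=\{0<s<1,\ a<t-s<b\}$ with $0<a<b$ gives
\[
\liminf_{N\to\infty}\frac{U_{bN+1}-U_{aN-1}}{U_N}\ge\sqrt b-\sqrt a .
\]
Fix $x\in(0,1)$. Letting $(a,b)$ increase to $(0,x)$ shows that $\liminf U_{xN}/U_N\ge\sqrt x$. Letting it increase to $(x,1)$ shows that $\limsup U_{xN}/U_N\le\sqrt x$. So $U$ is regularly varying with index $1/2$, which is \eqref{tail}.

Put $\vartheta_N=(R_N-\sigma_N^{-2})/\ell_N$, and pass to a subsequence along which $\vartheta_N\to\vartheta'\in[-\infty,\infty]$. We must show that $\vartheta'=\vartheta$. Fix a nonzero $\phi\ge0$.

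If $\vartheta'$ is finite, the limit along the subsequence is $\sL^{\vartheta'}$, so $\vartheta'=\vartheta$ by \eqref{var}.

If $\vartheta'=-\infty$, then $\pi_N\to0$ vaguely, by Lemma \ref{L2}(i) and the monotonicity of $W$ in $\sigma_N$. By \eqref{red} the limit is deterministic, which contradicts \eqref{var}.

If $\vartheta'=+\infty$, choose $\rho_N\in(0,1)$ such that the disorder $\rho_N\zeta$ satisfies \eqref{win} with parameter $\vartheta+1$. Form $\zeta'$ by keeping each $\zeta_x$ with probability $\rho_N$ and resampling it otherwise. Then $\zeta'$ has the law of $\zeta$. Since $Z$ is multilinear in the disorder, $\E[Z(\zeta')\mid\zeta]=Z(\rho_N\zeta)$. Jensen's inequality gives, in the limit,
\[
\E\min(\sL^\vartheta(\phi),c)\le\E\min(\sL^{\vartheta+1}(\phi),c)\qquad\text{for all }c>0 .
\]
The two variables have the same mean, so $\E(\sL^\vartheta(\phi)-c)_+\ge\E(\sL^{\vartheta+1}(\phi)-c)_+$. Integrating in $c$ gives $\operatorname{Var}\sL^\vartheta(\phi)\ge\operatorname{Var}\sL^{\vartheta+1}(\phi)$, which again contradicts \eqref{var}. \qed

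\section{Proof of Theorem \ref{T2}}\label{S6}

\subsection{Moments at the threshold}
In this subsection we assume $\ell_n=O(\bar R_n^2)$. The disorder has one fixed centred law, with variance $1/R_\infty$ and a finite moment of order $p_0$. Then $w(n)\le1/\bar R_n$ by \eqref{W}. Moreover $w(n)\sim1/\bar R_n$, by \eqref{Lap} and Karamata's Tauberian theorem.

\begin{proposition}\label{DR}
There is $C_1$ such that, for every $\lambda>0$ and all $n$ larger than some $n(\lambda)$,
\[
B_r(n)\le C_1/\bar R_n\qquad\text{for }1<r\le1+\lambda\bar R_n .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: small $\lambda$.}
By H\"older's inequality, $\hat\sigma^{-2}\ge R_\infty-C(r-1)$ for $r$ near $1$. So \eqref{crude} proves the assertion for all $\lambda$ up to some $\lambda_0>0$.

Until Step 4, $n$ is a power of two. Put $\Theta_n=X(\ind_{(0,n]},\ind_{(0,n]})$, so that $\E\Theta_n^2\sim n/\bar R_n$. Define
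\[
\xi_n=\frac{\Theta_n^2}{\E\Theta_n^2},\qquad Y_n=\bar R_n\log(1+\xi_n),\qquad
\widetilde\E f(Y_n)=\E[\xi_nf(Y_n)],\qquad \varphi_n(\lambda)=\widetilde\E e^{\lambda Y_n}.
\]
For $r=1+\lambda\bar R_n$ we have $\E\xi_n^r\ge1$. Separating the event $\{\xi_n<\eps\}$ and letting $\eps\to0$ slowly gives
\begin{equation}\label{phi}
\E\xi_n^r\le\varphi_n(\lambda)\le(1+o(1))\,\E\xi_n^r .
\end{equation}
In particular $\varphi_n(\lambda_0)$ is bounded for large $n$, by \eqref{key}.

\smallskip\noindent\textbf{Step 2: a recursive inequality.}
Fix $\Lambda>1$ and $\lambda\le\lambda_0$ with $(1-\Lambda^{-1})\limsup_n\varphi_n(\lambda)<1$. Given a large power of two $n'$, let $n$ be the largest power of two with $\bar R_n\ge\Lambda\bar R_{n'}$, and put $M=n'/n$. Then $\bar R_n\sim\Lambda\bar R_{n'}$. The hypothesis gives $R_{n'}-R_n\le C\bar R_n^2\log M$, so that $\bar R_n\log M\ge c$ for some $c=c(\Lambda)>0$. We claim that
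\begin{equation}\label{DRrec}
\Lambda\varphi_{n'}(\Lambda\lambda)\le\widetilde\E e^{\lambda(Y_n-c)_+}+\sum_{k\ge2}(1-\Lambda^{-1})^{k-1}\varphi_n(\lambda)^k+o(1).
\end{equation}

Take $r=1+\lambda\bar R_n$. Then $p\to2$, and $B:=B_r(n)\le C/\bar R_n$ by Step 1. Split $(0,n']$ into intervals $I_1,\dots,I_M$ of length $n$. Let $\Theta^{(i)}=X(\ind_{I_i},\ind_{I_i})$; these are independent copies of $\Theta_n$.

We first replace the kernel between two intervals by a constant. For $x\in I_i$ and $y\in I_{i+j}$ put $\bar u_j=a_{jn}$ and $v(x,y)=u(y-x)-\bar u_j$. Let $\kappa'_j=\kappa(I_i,I_{i+j};v)$. By Proposition \ref{ren} and regular variation, uniformly over powers of two $A\ge1$,
\begin{gather*}
n\sum_{A<j\le2A}\bar u_j^2=R_{2An}-R_{An}+\ell_{An}\big(O(A^{-1})+o(1)\big),\\
\sum_{A<j\le2A}\kappa_j'\le CAn\Big(\frac1{An}\sum_{A<j\le2A}\ \sum_{|k-jn|<n}|u(k)-a_{jn}|^{16}\Big)^{1/8}\le C\ell_{An}\big(A^{-2}+o(1)\big).
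\end{gather*}
The terms with $j=1$ are $O(\ell_n)$. Since $\sum_A\ell_{An}\le C\bar R_n$ and $\sum_A\ell_{An}/A=O(\ell_n)=o(\bar R_n)$, we obtain
\begin{equation}\label{sums}
n\sum_{j<M}\bar u_j^2=(1-\Lambda^{-1}+o(1))\bar R_n,\qquad \sum_{j<M}\kappa_j'=o(\bar R_n).
\end{equation}
Put $\varrho^2=(p-1)^2\|\Theta_n\|_p^2\sum_{j<M}\bar u_j^2$. By \eqref{phi} and \eqref{sums}, $\varrho^2\le(1-\Lambda^{-1})\varphi_n(\lambda)+o(1)$. So $\varrho$ stays bounded away from $1$.

Let $F_j$ be given by \eqref{rec} with $f=\ind_{(0,n']}$. Define its scalar analogue by
\[
\bar F_j=1+\sum_{i<j}\bar u_{j-i}\bar F_i\Theta^{(i)},\qquad P=\sum_j\bar F_j\Theta^{(j)} .
\]
Put $D_i=X(F_i-\bar F_i\ind_{I_i},\ind_{I_i})$. Then $\Theta_{n'}-P=\sum_iD_i$. On $I_j$ we have $F_j=\bar F_j+E_j+E_j'$, where
\[
E_j=\sum_{i<j}\bar u_{j-i}D_i,\qquad E'_j(y)=\sum_{i<j}X\big(F_i,v(\cdot,y)\ind_{I_i}\big).
\]
All these sums consist of martingale differences. Let $\bar m$, $e$ and $e'$ be the maxima over $j$ of $\|\bar F_j\|_p$, $\|E_j\|_p$ and $[E_j']_{I_j,-}$. By \eqref{key},
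\[
\|D_i\|_p\le e\|\Theta_n\|_p+C(nB)^{1/2}e' .
\]
Using \eqref{Bur}, \eqref{key} and \eqref{sums}, we get
\[
\bar m\le1+\varrho\bar m,\qquad e\le\varrho e+Ce',\qquad
e'\le C\Big(B\sum_{j<M}\kappa_j'\Big)^{1/2}(\bar m+e+e').
\]
The factor $B\sum\kappa_j'$ tends to $0$. Hence $\bar m=O(1)$ and $e,e'\to0$. By \eqref{Bur},
\begin{equation}\label{scal}
\|\Theta_{n'}-P\|_p^2=o(n'/\bar R_n).
\end{equation}

Now $P$ is the quantity $X(\ind,\ind)$ for the model on $\{1,\dots,M\}$ with disorder $\Theta^{(i)}$ and kernel $\bar u$. Apply Lemma \ref{sq}(i) to it, separate the diagonal terms of $Q$, and bound the others by Lemma \ref{sq}(iii). Since $c_p\to1$,
\begin{equation}\label{Pb}
\|P\|_p^2\le(1+o(1))\Big(\Big\|\sum_i(\Theta^{(i)})^2\Big\|_r+M\|\Theta_n\|_p^2\sum_{k\ge1}\varrho^{2k}\Big).
\end{equation}
Let $\bar\xi$ be the average of the $M$ variables $(\Theta^{(i)})^2/\E\Theta_n^2$. By symmetry and the concavity of $z^{r-1}$,
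\[
\|\bar\xi\|_r\le\E\bar\xi^{\,r}\le\E\big[\xi_n(1+\xi_n/M)^{r-1}\big]\le2^{r-1}\,\widetilde\E e^{\lambda(Y_n-c)_+}.
\]
The last step uses $\log(1+\xi_n/M)\le\log2+(\log(1+\xi_n)-\log M)_+$.

Insert this in \eqref{Pb}, use \eqref{scal}, and divide by $\E\Theta_{n'}^2\sim\Lambda n'/\bar R_n$. This bounds $\Lambda\|\xi_{n'}\|_r$ by the right side of \eqref{DRrec}. Since $1+\Lambda\lambda\bar R_{n'}\le r$ and $r\to1$, \eqref{phi} gives \eqref{DRrec}.

\smallskip\noindent\textbf{Step 3: $\varphi_n(\lambda)\to1$ for every $\lambda$.}
By Step 1, $\varphi_n(\lambda)=1+\lambda\widetilde\E Y_n+O(\lambda^2)$ as $\lambda\to0$, uniformly in large $n$. So \eqref{DRrec} applies with $\Lambda=2$ and all small $\lambda$. Expand it to first order in $\lambda$, using $\sum_{k\ge2}k2^{1-k}=3$. Letting $n'\to\infty$ and then $\lambda\to0$ yields
\[
4\,\widetilde\E Y_{n'}\le4\,\widetilde\E Y_n-\widetilde\E\min(Y_n,c)+o(1).
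\]
Choose a sequence of $n'$ along which $\widetilde\E Y_{n'}$ tends to its upper limit $y^*<\infty$. Along the corresponding $n$ we must have $\widetilde\E\min(Y_n,c)\to0$. The exponential moments are bounded, so $\widetilde\E Y_n\to0$ along these $n$. The inequality then forces $y^*=0$.

By uniform integrability, $\varphi_n(\lambda_0/2)\to1$. We may therefore use \eqref{DRrec} with $\lambda=\lambda_0/2$ and any $\Lambda>1$. Its right side tends to $\Lambda$, so $\varphi_{n'}(\Lambda\lambda_0/2)\to1$.

\smallskip\noindent\textbf{Step 4: general test functions.}
Let $\lambda$ be arbitrary. Let $I$ have large real length $n$, let $r=1+\lambda\bar R_n$, and let $|F|_{I,-}=|G|_{I,+}=1$. Define $r_1$ by $1/r=20/21+1/(21r_1)$, so that $r_1-1\sim21\lambda\bar R_n$. With $\chi=21/20$, two applications of H\"older's inequality give
\[
\|Q(F,G)\|_r\le\big(\E Q(F^\chi,G^\chi)\big)^{20/21}\,\|Q(\ind_I,\ind_I)\|_{r_1}^{1/21}.
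\]
By Lemma \ref{You} and \eqref{conv}, $\E Q(F^\chi,G^\chi)\le Cn\langle W\rangle_n\le Cn/\bar R_n$. For the other factor, enlarge $I$ to an interval whose length $n''\le2n$ is a power of two. Lemma \ref{sq}(i) and \eqref{phi} give
\[
\|Q(\ind_I,\ind_I)\|_{r_1}\le C\|\Theta_{n''}\|_{2r_1}^2\le C\varphi_{n''}(22\lambda)\,n/\bar R_n .
\]
By Step 3, $\varphi_{n''}(22\lambda)\le2$ for large $n$. The constants here do not depend on $\lambda$, so the proposition follows.
\end{proof}

\subsection{Proof of part (a)}
We first treat the fixed law of the previous subsection. We may assume $C_1\ge2C_0$. Choose a large $\lambda$, and then $n_1\ge n(2\lambda)$ so large that $r=1+\lambda\bar R_{n_1}$ satisfies $2r<\min(p_0,3)$. Let $h$ be the least integer with $C_02^{-h(r-1)/(4r)}\le1/4$.

Then $h+1\le C/(\lambda\bar R_{n_1})$. For $n\ge n_1$, the hypothesis of (a) therefore gives
\[
S=\sum_{i=0}^h\ell_{2^in}\le C(h+1)\bar R_n^2\le C\bar R_n/\lambda ,
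\]
with $C$ independent of $\lambda$. If $\lambda$ was chosen large enough, it follows that $C_0C_1S\le\bar R_n/4$. It also follows, by \eqref{Rinc}, that $\bar R_{2^hn_1}\ge\bar R_{n_1}/2$.

Hence $r\le1+2\lambda\bar R_n$ for $n\in[n_1,2^hn_1]$, and Proposition \ref{DR} gives $B_r(n)\le C_1/\bar R_n$ in this range. Whenever this bound holds at some $n\ge n_1$, Proposition \ref{RG} gives
\[
B_r(2^hn)\le\frac{C_0+C_1/2}{\bar R_n}\le\frac{C_1}{\bar R_{2^hn}} .
\]
So it holds for all $n\ge n_1$, and $\ell_nB_r(n)\to0$ for this fixed $r>1$.

Now take a disorder satisfying \eqref{dis} and \eqref{win}. Every subsequence has a further subsequence along which $\zeta_0^{(N)}$ converges in law. By \eqref{dis}, the variables can be coupled so that they converge in $L^p$ for all $p<p_0$. The limit law is of the kind just treated; let $r$ be the exponent found for it. Each $X_{0,k}^2$ converges in $L^r$. So $B_r(n)$ converges, uniformly for bounded $n$, to its value for the limit law.

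Thus \eqref{seed} holds along the further subsequence. By Proposition \ref{inv} and Section \ref{S5}, $\cZ_N$ converges to $\sL^\vartheta$ along it, and hence along the whole sequence. \qed

\subsection{Proof of part (b)}
Let $\omega_0$ take two values, the larger one with probability $q$. Then $\zeta_0$ equals $\sigma_N\sqrt{(1-q)/q}$ with probability $q$, and $-\sigma_N\sqrt{q/(1-q)}$ otherwise. As $\beta_N$ varies, $\sigma_N^2$ takes all values in $(0,(1-q)/q)$. So \eqref{win} can be met when $q$ is small.

Put $s=1/\log N$ and $p=2-s$. The hypothesis gives $\bar R_N=o(s)$, and hence $\ell_N=o(s)$. By \eqref{win}, $\sigma_N^2R_\infty=1+o(s)$. A direct expansion yields
\[
R_\infty\E|\zeta_0|^p=1-(A_q+o(1))s,\qquad A_q=\frac{1-2q}2\log\frac{1-q}q-\frac12\log R_\infty .
\]
Let $1\le k\le N^2$. If $u(k)\ge(k+1)^{-2}$, then $u(k)^p\le u(k)^2(1+Cs\log(k+1))$. Otherwise $u(k)^p-u(k)^2\le su(k)\le s(k+1)^{-2}$. Therefore
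\[
\sum_{1\le k\le N^2}u(k)^p\le R_\infty+Cs,
\]
where $C$ depends only on $\tau$. Since $A_q\to\infty$ as $q\to0$, we can fix $q$, independently of $\vartheta$, so that for large $N$
\begin{equation}\label{sub}
2^s\,\E|\zeta_0|^p\sum_{1\le k\le N^2}u(k)^p\le1-s .
\end{equation}

For $1<p\le2$, the function $\operatorname{sgn}(x)|x|^{p-1}$ is $(p-1)$-H\"older with constant $2^{2-p}$. Integrating,
\[
|x+y|^p\le|x|^p+p\operatorname{sgn}(x)|x|^{p-1}y+2^s|y|^p .
\]
So martingale differences satisfy $\E|\sum d_i|^p\le2^s\sum\E|d_i|^p$, a form of the von Bahr--Esseen inequality \cite{BE}.

Apply it to $X_{0,k}=\zeta_k\sum_{j<k}X_{0,j}u(k-j)$ and sum over $k$. By \eqref{sub}, $\sum_{k\le N^2}\E|X_{0,k}|^p\le C/s$. Apply it twice more, forwards in $y$ and backwards in $x$. For $\Phi\in C_c(\R^2_\le)$ this gives
\[
\E|\cX_N(\Phi)|^p\le\frac{Ca_N^pN}s=\frac{C\ell_Na_N^{-s}}s .
\]
Since $a_N\ge1/(2N)$, the factor $a_N^{-s}$ is bounded. As $\ell_N=o(s)$, we get $\cX_N(\Phi)\to0$ in $L^1$. By \eqref{red}, $\cZ_N\to\mathfrak m$ in probability. \qed

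\appendix
\section{An $L^q$ renewal theorem}\label{SA}

\begin{proof}[Proof of Proposition \ref{ren}]
It suffices to treat $q\ge2$. Write $\bar K(x)=\bP(\tau_1>x)$ and $\widehat K(z)=\bE z^{\tau_1}$. Then
\[
\sum_kku(k)z^k=\frac{z\widehat K'(z)}{(1-\widehat K(z))^2}.
\]
Take $z=e^{-1/n+i\theta}$ with $|\theta|\le\pi$. By Karamata's theorem, $|z\widehat K'(z)|\le\bE\min(\tau_1,n)\le Cn\bar K(n)$. On the other hand,
\[
\operatorname{Re}(1-\widehat K(z))\ge\max\Big(\bE[1-e^{-\tau_1/n}],\ \tfrac12\bE[1-\cos(\theta\tau_1)]\Big)\ge c\,\bar K\big(\min(n,|\theta|^{-1})\big).
\]
To bound the second expectation for small $\theta$, restrict to the event $1<|\theta|\tau_1\le2$. Its probability is of order $\bar K(1/|\theta|)$ by \eqref{tail}. For $\theta$ away from $0$, use aperiodicity.

Define a step function on $(0,\infty)$ and its discrete Fourier transform by
\[
v_n(t)=\frac kn\,\frac{u(k)}{a_n}\,e^{-k/n}\quad(k=\lceil nt\rceil),\qquad
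\hat v_n(\xi)=\frac1n\sum_{k\ge1}v_n\Big(\frac kn\Big)e^{i\xi k/n}\quad(|\xi|\le\pi n).
\]
Recall that $na_n\bar K(n)\to1/\pi$. The two estimates above and Potter's bound give, for every $\eta>0$,
\[
|\hat v_n(\xi)|\le C_\eta(1+|\xi|)^{-1+\eta}.
\]
By the Hausdorff--Young inequality, $v_n$ is bounded in $L^q$ for every $q\in[2,\infty)$.

Let $v(t)=\sqrt t\,e^{-t}$. By the regular variation of $U$, the finite measures $v_n(t)\,dt$ converge weakly to $v(t)\,dt$. Hence $\hat v_n$ converges pointwise to the Fourier transform of $v$. Dominated convergence and Plancherel's theorem show that the $L^2$ norm of $v_n$ tends to that of $v$. So $v_n\to v$ in $L^2$, and by interpolation in every $L^q$ with $2\le q<\infty$.

Since $ku(k)^2/\ell_n=(v_n(k/n)/v(k/n))^2$, this proves the proposition for the part of the sum with $\eps n<k\le n$, for any $\eps>0$. In particular $\sum_{m/2<k\le m}(ku(k)^2)^q\le Cm\ell_m^q$ for all $m\ge1$. Summing over dyadic scales with Potter's bound, the same estimate holds for the sum over all $k\le m$. Taking $m=\eps n$ shows that the terms with $k\le\eps n$ contribute $O(\eps)$ in the limit. Letting $\eps\to0$ completes the proof.
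\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965).
\bibitem{BL} Q. Berger and H. Lacoin, Pinning on a defect line: characterization of marginal disorder relevance and sharp asymptotics for the critical point shift. \emph{J. Inst. Math. Jussieu} 17 (2018).
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{Bu} D. L. Burkholder, Sharp inequalities for martingales and stochastic integrals. \emph{Ast\'erisque} 157--158 (1988).
\bibitem{CD} F. Caravenna and R. Doney, Local large deviations and the strong renewal theorem. \emph{Electron. J. Probab.} 24 (2019).
\bibitem{CSZ17} F. Caravenna, R. Sun and N. Zygouras, Universality in marginally relevant disordered systems. \emph{Ann. Appl. Probab.} 27 (2017).
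\bibitem{CSZ19} F. Caravenna, R. Sun and N. Zygouras, The Dickman subordinator, renewal theorems, and disordered systems. \emph{Electron. J. Probab.} 24 (2019).
\bibitem{CSZ23} F. Caravenna, R. Sun and N. Zygouras, The critical 2d stochastic heat flow. \emph{Invent. Math.} 233 (2023).
\bibitem{Cl} J. Clark, Weak-disorder limit at criticality for directed polymers on hierarchical graphs. \emph{Comm. Math. Phys.} 386 (2021).
\bibitem{DR} B. Derrida and M. Retaux, The depinning transition in presence of disorder: a toy model. \emph{J. Stat. Phys.} 156 (2014).
\bibitem{DHP} H. Drillick, J. Hou and S. Parekh, A universality result for the critical 2d stochastic heat flow. arXiv:2609.15832.
\bibitem{GL} A. Garsia and J. Lamperti, A discrete renewal theorem with infinite mean. \emph{Comment. Math. Helv.} 37 (1962/63).
\bibitem{Ro} H. P. Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. \emph{Israel J. Math.} 8 (1970).
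\bibitem{Ts} L.-C. Tsai, Stochastic heat flow by moments. arXiv:2410.14657.
\bibitem{WY} R. Wei and J. Yu, The critical disordered pinning measure. arXiv:2402.17642.
\end{thebibliography}

\end{document}
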